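\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\T}{\mathcal T}\newcommand{\Y}{\mathcal Y}\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}\newcommand{\fM}{\mathfrak M}\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\br}{\mathbf r}\newcommand{\DoF}{\mathsf{DoF}}\newcommand{\Rate}{\mathsf R}
\newcommand{\dmin}{\underline d}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax Quantile Tensor Decomposition up to the Breakdown Point}
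\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a $\mu$-incoherent low-rank tensor when every entry carries independent noise and an adversary alters an $\alpha$ fraction of every slice. We determine the minimax rate, including its dependence on the incoherence and the ranks. For order $m$, side $d$, rank $r$ and noise scale $b$, the optimal squared Frobenius error is of order $b^2(r^m+rd+\alpha^2\mu^{m-2}r^{m-1}d^m)$ when $\alpha\lesssim(\mu r)^{1-m}$ and $d$ exceeds a polynomial in $\mu r$. Beyond a constant multiple of this corruption level, no estimator has bounded error. A sequence of convex programs with the absolute loss attains the rate in polynomial time once the signal strength exceeds a multiple of $br^{m/2}d^{m/4}$. It needs no noise moments, no warm start and no bound on the condition number. A final regression step, without sample splitting, gives the optimal entrywise rate for $m\ge4$. For $m=3$ we show that the same entrywise rate is attainable under Huber's contamination but is false in general against an adaptive adversary.
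\end{abstract}

\section{Introduction}

Many data sets are indexed by three or more variables, and a low-rank Tucker approximation is a standard way to summarize them. Under Gaussian noise of level $\sigma$ this task is well understood. For a tensor of size $d_1\times\cdots\times d_m$ and Tucker rank $(r_1,\dots,r_m)$, write $d^*=\prod_kd_k$, $r^*=\prod_kr_k$ and $\DoF=r^*+\sum_kd_kr_k$. The optimal squared error is of order $\sigma^2\DoF$. For fixed ranks and equal dimensions, efficient algorithms attain it when the signal strength exceeds a multiple of $\sigma d^{*1/4}$, and this threshold is believed to be necessary for them \citep{ZX,BB}.

Heavy tails and gross outliers make the problem harder. For noiseless matrices, robust PCA \citep{CLMW,CSPW} tolerates corruption of a fraction of order $1/(\mu r)$ of each row and column \citep{HKZ,NNSAJ}. With noise, \citet{ANW} obtained a squared error linear in the number of outliers, and \citet{CFMY} obtained sharp bounds for outliers with random positions and signs. For Tucker tensors, the guarantees of \citet{CLX} and \citet{DTMC} allow a corruption rate that decreases with the condition number. Noise with few moments was treated by \citet{WF} for matrices and by \citet{AY} for rank-one tensors. \citet{DLNNST,DNNS} allow symmetric noise without moments. The latter paper finds a vector correlated with a rank-one spike and tolerates a polynomially small fraction of adversarial entries.

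The closest work is \citet{SX}. Their Theorem 2 shows that Riemannian sub-gradient descent on the absolute loss has squared error
\begin{equation}\label{eq:SX}
O\big(b_0^2(\DoF+\alpha^2\mu^mr^*d^*)\big)\qquad\text{if }\alpha\lesssim1/(\mu^mr^*).
\end{equation}
It assumes a warm start in sup-norm, $2+\varepsilon$ noise moments and a bounded density. The density must also be at least $1/b_0$ on a window that grows polynomially with $\mu$, $r^*$ and the condition number, so for Gaussian noise $b_0/\sigma$ is exponentially large in these parameters. Their initialization needs $4+\varepsilon$ moments, independent corruptions, and a rate $\alpha$ that vanishes polynomially at the weakest admissible signal. Their lower bound, proved under Huber's model, has corruption term $\alpha^2d^*/(\mu^mr^*)$. They obtain an optimal entrywise rate, up to logarithms, by drawing a fresh sample at every iteration, and they ask whether splitting can be avoided.

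Our contributions are the following. Put $\bar r=\max_kr_k$, $\underline r=\min_kr_k$ and
\begin{equation}\label{eq:nuchi}
\nu=\mu^{m-1}r^*/\underline r,\qquad \chi=\mu^{m-2}r^*/\bar r .
\end{equation}
\begin{enumerate}
\item We show that the minimax squared error is of order $\sigma^2(\DoF+\alpha^2\chi d^*)$ for $\alpha\le c/\nu$, and that it is infinite for $\alpha\ge C/\nu$. Under Huber's contamination at a level $\beta\le c/\sqrt\nu$, it is of order $\sigma^2(\DoF+\beta^2d^*)$. All constants depend only on $m$.
\item We attain these rates in polynomial time, starting from zero. The only requirement on the noise concerns its distribution between its quartiles. The condition number plays no role, and the signal strength condition has no logarithmic factor and does not involve $\alpha$. For $m\ge3$ the algorithm needs neither the noise level nor the corruption rate.
\item For fixed $\mu$ and ranks, we obtain the optimal entrywise rate without splitting when $m\ge4$, and also when $m=3$ and the signal is strong. For $m=3$ and weaker signals, a leave-one-slice-out version attains this rate under independent contamination. No estimator can always attain it against an adaptive adversary.
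\end{enumerate}

These gains have costs. Our algorithm solves semidefinite programs and is much slower than sub-gradient descent. It requires every dimension to exceed a polynomial in $\mu\bar r$ and $\log d^*$. Also, if a warm start is supplied, \eqref{eq:SX} applies below the computational threshold, where our efficient algorithm has a larger error bound. Section~\ref{sec:entry} lists the entrywise questions that remain open.

\section{Tensor Decomposition and Robust PCA}

Let $d_k^-=d^*/d_k$, $\bar d=\max_kd_k$, $\dmin=\min_kd_k$ and $\br=(r_1,\dots,r_m)$. The mode-$k$ matricization is $\fM_k(\X)\in\mathbb R^{d_k\times d_k^-}$, and $\fM_k(\X\times_kA)=A\fM_k(\X)$. We abbreviate $\cC\times_1U_1\cdots\times_mU_m$ to $\cC\cdot\llbracket U_1,\dots,U_m\rrbracket$. The \emph{slice} $\X_{k,i}$ is the $i$-th row of $\fM_k(\X)$, also viewed as a tensor of order $m-1$. The norms $\|\cdot\|_1$, $\fro{\cdot}$ and $\|\cdot\|_\infty$ are entrywise, while $\|\cdot\|$ and $\|\cdot\|_*$ are the operator and nuclear norms. Positive constants $c,C,C_1$ depend only on $m$, and $c,C$ may change between occurrences.

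\begin{definition}
A tensor $\T$ belongs to $\MM_{\br,\mu}$ if for each $k$ there is an orthogonal projector $P_k$ of rank at most $r_k$ such that $\T\times_kP_k=\T$ and $\max_i(P_k)_{ii}\le\mu r_k/d_k$. Its signal strength is $\lambda(\T)=\min_k\sigma_{r_k}(\fM_k(\T))$, which may be zero.
\end{definition}

Here $\mu\ge1$. The class contains all $\mu$-incoherent tensors of Tucker rank $\br$. Any linear combination $u$ of the mode-$k$ slices of a member lies in the range of $\bigotimes_{j\ne k}P_j$. It is therefore \emph{flat}:
\begin{equation}\label{eq:flat}
\|u\|_\infty\le\sqrt{\nu/d_k^-}\,\fro u,\qquad\text{and hence}\qquad \fro u\le\sqrt{\nu/d_k^-}\,\|u\|_1 .
\end{equation}

We observe
\[
\Y=\T^*+\Xi+\cS,\qquad \T^*\in\MM_{\br,\mu}.
\]
We write $P_k^*$ for the projectors of $\T^*$ and $\lambda=\lambda(\T^*)$. The corruption $\cS$ is \emph{$\alpha$-sparse}: each slice $\cS_{k,i}$ has at most $\alpha d_k^-$ nonzero entries. Its support and its values may depend on $\T^*$ and $\Xi$.

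\section{Quantile Tensor Decomposition}

We work with the absolute loss, which is the quantile loss at the median.

\subsection{Localized convex fitting with incoherent retraction}

The algorithm maintains an estimate $\T_l\in\MM_{2\br,\mu}$ and a radius $\epsilon_l$. Each iteration minimizes the loss over a convex neighborhood of $\T_l$, retracts the solution, and halves the radius. We first take $m\ge3$. Fix $K=m4^m$ and $\eta=(2^{m+10}m)^{-1}$.

\paragraph{Three norms.} The first norm controls the effect of the corruptions:
\[
\|\X\|_{\rm c}=\max\Big\{\sum_\omega|\X_\omega|\mathcal N_\omega:\ \mathcal N\ge0,\ \|\mathcal N_{k,i}\|_1\le d_k^-\text{ for all }k,i\Big\}.
\]
If $\Omega$ is the support of an $\alpha$-sparse tensor, then $\sum_{\omega\in\Omega}|\X_\omega|\le\alpha\|\X\|_{\rm c}$.

The second norm is a tractable relaxation of the tensor nuclear norm. Let $k_0$ be the first index with $d_1\cdots d_{k_0}>\sqrt{d^*}$. Put $n_1=\prod_{j<k_0}d_j$ and $n_2=\prod_{j>k_0}d_j$, so that $n_1,n_2\le\sqrt{d^*}$. For a matrix indexed by $[n_1]\times[n_2]$, the partial transpose is $\Sigma^\Gamma_{(p,q),(p',q')}=\Sigma_{(p,q'),(p',q)}$. We declare $\|\X\|_\Gamma\le1$ if there are $\Sigma,\Sigma'$ with
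\[
\begin{pmatrix}\Sigma'&\fM_{k_0}(\X)\\ \fM_{k_0}(\X)^\top&\Sigma\end{pmatrix}\succeq0,\qquad \Sigma^\Gamma\succeq0,\qquad \tr\Sigma\le1,\quad\tr\Sigma'\le1 .
\]
This is the criterion of \citet{Peres}. Related relaxations of tensor norms appear in \citet{BBHKSZ} and \citet{HSS}.

The third norm acts on a mode-$k$ slice $X$, flattened to a matrix along its first mode:
\[
p_k(X)=\eta\sqrt{d_k^-/\nu}\,\big(\fro X+\bar r^{-1/2}\|X\|_*\big).
\]

\paragraph{Fitting.} Define the penalized loss of a slice and its excess over the minimum:
\[
F_{k,i}(X)=\|\Y_{k,i}-X\|_1+p_k\big(X-(\T_l)_{k,i}\big),\qquad G_{k,i}(\X)=F_{k,i}(\X_{k,i})-\min F_{k,i}.
\]
Let $\TT_l$ be the tangent space at $\T_l$. It is spanned by the tensor product of the column spaces of $\T_l$, together with the tensors $\X$ such that, for some $k$, the rows of $\fM_k(\X)$ lie in the row space of $\fM_k(\T_l)$. Its elements have Tucker rank at most $4\br$. Put $\delta_l=\min\{1,\epsilon_l/\lambda(\T_l)\}$. We let $\Z_l$ minimize $\|\Y-\X\|_1$ subject to
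\begin{align}
&\X-\T_l=\X_1+\X_2,\quad \X_1\in\TT_l,\quad\fro{\X_1}\le K\epsilon_l,\quad \|\X_2\|_\Gamma\le K\sqrt{r^*}\delta_l\epsilon_l,\label{eq:c1}\\
&\fro{\X-\T_l}\le\epsilon_l,\qquad\|\X-\T_l\|_{\rm c}\le K\sqrt{\chi d^*}\,\epsilon_l,\label{eq:c2}\\
&\textstyle\big(\sum_iG_{k,i}(\X)^2\big)^{1/2}\le7\eta\sqrt{d_k^-/\nu}\,\epsilon_l\quad\text{for every }k.\label{eq:c3}
\end{align}

\paragraph{Retraction.} Define the norm
\[
\|\X\|_{(k)}=\max\big\{\fro{\fM_k(\X)Q^{1/2}}:\ 0\preceq Q\preceq I,\ \max\nolimits_jQ_{jj}\le2^{m-1}\nu/d_k^-\big\}.
\]
Given $\Z$, let $A_k$ minimize $\|\Z-\Z\times_kA\|_{(k)}$ over symmetric $A$ with $0\preceq A\preceq I$, $\tr A\le r_k$ and $\max_iA_{ii}\le\mu r_k/d_k$. Let $P_k$ project onto the eigenvectors of $A_k$ with eigenvalue at least $1/2$. Set $\mathrm{Ret}(\Z)=\Z\cdot\llbracket P_1,\dots,P_m\rrbracket$. Relaxing a constrained projector and rounding its spectrum is an idea also used by \citet{ACCV}.

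\begin{algorithm}[h]
\caption{Localized Quantile Tensor Decomposition}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input}: $\Y$, $\br$, $\mu$ and a tolerance $\epsilon_{\min}>0$.
\STATE Set $l=0$, $\T_0=0$ and $\epsilon_0=4\|\Y\|_1$.
\WHILE{$\epsilon_l>\epsilon_{\min}$}
\STATE Compute $\Z_l$. Exit the loop if the program is infeasible or $\fro{\mathrm{Ret}(\Z_l)-\T_l}>2\epsilon_l$.
\STATE Set $\T_{l+1}=\mathrm{Ret}(\Z_l)$, $\epsilon_{l+1}=\epsilon_l/2$, and increase $l$ by one.
\ENDWHILE
\STATE \textbf{Output}: $\widehat\T=\T_l$.
\end{algorithmic}
\end{algorithm}

After dualizing the maxima that define $\|\cdot\|_{\rm c}$ and $\|\cdot\|_{(k)}$, all the optimization problems are semidefinite programs of size polynomial in $d^*$. As is customary, we analyze their exact solutions. The number of iterations is logarithmic in $\|\Y\|_1/\epsilon_{\min}$. The exit rule is in the spirit of \citet{Lepski}.

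\subsection{Algorithm convergence and error bound}

\begin{assumption}[Noise condition]\label{as}
The entries $\xi_\omega$ of $\Xi$ are independent. There are $b>0$ and $\beta\ge0$ such that, for all $\omega$ and all $t>0$,
\[
\min\{\PP(\xi_\omega\le t),\ \PP(\xi_\omega\ge-t)\}\ge\tfrac12-\beta+\tfrac14\min\{t/b,1\}.
\]
\end{assumption}

Gaussian and Cauchy noise of scale $\sigma$ satisfy this with $b=\sigma$ and $\beta=0$. By Markov's inequality, the noise condition behind \eqref{eq:SX} implies it with $b=b_0/4$ and $\beta=0$. Huber's contamination of such a law at level $\beta$ satisfies it with the same $b$. Define
\[
w=d^{*1/4}+\bar d^{1/2},\qquad\Lambda=\sqrt{r^*}\,w,\qquad\Rate=\sqrt{\DoF}+(\alpha\sqrt\chi+\beta)\sqrt{d^*}.
\]
For a small $c$ and a large $C$, we assume
\begin{equation}\label{eq:cond}
\alpha\le c/\nu,\qquad\beta\le c/\sqrt\nu,\qquad\dmin\ge C(\nu\bar r+\log^3d^*).
\end{equation}

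Write $\cL(\Delta)=\|\Y-\T^*-\Delta\|_1-\|\Y-\T^*\|_1$, and write $\cL_{k,i}$ for the same increment on one slice. Put $\Phi(\Delta)=\sum_\omega\min\{\Delta_\omega^2/b,|\Delta_\omega|\}$. Let $\|\cdot\|_{\rm a}$ be the norm whose unit ball is the convex hull of the tensors of Tucker rank at most $4\br$ and Frobenius norm at most one.

\begin{lemma}[Regularity of the absolute loss]\label{lem:reg}
Let $m\ge3$, and suppose Assumption~\ref{as} and \eqref{eq:cond} hold. With probability at least $1-d^{*-10}$, the following hold for every $\alpha$-sparse $\cS$.
\begin{enumerate}
\item[(1)] For all $k,i$ and $\Delta$, we have $\cL_{k,i}(\Delta)\ge\frac14\Phi(\Delta)-p_k(\Delta)-Cb$.
\item[(2)] For all $\Delta=\Delta_1+\Delta_2$,
\[
\cL(\Delta)\ge\tfrac14\Phi(\Delta)-2\alpha\|\Delta\|_{\rm c}-2\beta\|\Delta\|_1-C\big(\sqrt{\DoF}\|\Delta_1\|_{\rm a}+w\|\Delta_2\|_\Gamma+b\big).
\]
\item[(3)] $\fro{\T^*}\le4\|\Y\|_1$.
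\end{enumerate}
\end{lemma}

\begin{lemma}[Incoherent retraction]\label{lem:ret}
For $m\ge2$ and every $\Z$, we have $\mathrm{Ret}(\Z)\in\MM_{2\br,\mu}$ and
\[
\fro{\mathrm{Ret}(\Z)-\T^*}\le(4m+1)\max_k\|\Z-\T^*\|_{(k)}.
\]
\end{lemma}

The two lemmas work together. The global loss controls the small entries of $\Z_l-\T^*$ in Frobenius norm. Constraint \eqref{eq:c3} controls the large entries through their $\ell_1$ norms on slices. The norms $\|\cdot\|_{(k)}$ are small on both kinds of error, and the retraction converts them back to the Frobenius norm. No sup-norm bound and no spectral gap are needed, which is how we reach the level $c/\nu$.

\begin{theorem}\label{thm:main}
Let $m\ge3$, and suppose Assumption~\ref{as} and \eqref{eq:cond} hold. With probability at least $1-d^{*-10}$, simultaneously for all $\alpha$-sparse $\cS$, Algorithm~\ref{alg} returns $\widehat\T\in\MM_{2\br,\mu}$ such that
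\[
\fro{\widehat\T-\T^*}\le5\epsilon_{\min}+\begin{cases}Cb\,\Rate&\text{if }\lambda\ge C_1b\Lambda,\\ Cb\,(\Rate+\Lambda)&\text{otherwise.}\end{cases}
\]
If \eqref{eq:c1} is replaced by the constraint $\|\X-\T_l\|_{\rm a}\le\epsilon_l$, which we do not claim to be tractable, the first bound holds for every $\lambda\ge0$.
\end{theorem}

Compared with \eqref{eq:SX}, the corruption term is smaller by a factor $\mu^2\bar r$ and the range of $\alpha$ is larger by a factor $\mu\underline r$. When $\Xi=0$, every $b>0$ is admissible. The algorithm then recovers $\T^*$ to any accuracy for $\alpha\le c/\nu$, whatever its singular values.

\subsection{The matrix case}

Let $m=2$ and $r_1=r_2=r$, so that $\nu=\mu r$ and $\chi=r$. A single row has no low-rank structure, so \eqref{eq:c3} must be changed. Our replacement uses the value of $b$. Write $X_i$ for the $i$-th row of $X$, and put
\[
\Psi_t(x)=\sum_j(|x_j|-t)_+,\quad q=\eta\sqrt{d_2/\nu},\quad\rho=17\nu\epsilon_l/\sqrt{d_1},\quad\tau=\sqrt{d^*}\,\dmin^{-1/4}.
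\]
Let $a_i$ minimize $\|\Y_i-a^\top\T_l\|_1$ over $\|a\|_2^2\le\nu/d_1$. Let $\mathbb B_i=\{a_i^\top\T_l+y+z:\|y\|_\infty\le b,\ \|z\|_2\le\rho\}$. Let $W$ minimize
\[
\|\Y-X\|_1+q\sum_i\|(X-\T_l)_i\|_2+\tau\|X-\T_l\|_*\qquad\text{subject to }X_i\in\mathbb B_i\text{ for all }i.
\]
In Algorithm~\ref{alg}, replace \eqref{eq:c1} by $\|\X-\T_l\|_*\le\sqrt{3r}\,\epsilon_l$. Replace \eqref{eq:c3} by
\begin{equation}\label{eq:c4}
\textstyle\big(\sum_i\Psi_{2b}(\X_i-W_i)^2\big)^{1/2}\le9q\epsilon_l
\end{equation}
and by the constraint constructed in the same way from the transposed matrices.

\begin{theorem}\label{thm:mat}
Let $m=2$, suppose Assumption~\ref{as} and \eqref{eq:cond} hold, and let $\dmin\ge C\nu^{10}$. With probability at least $1-d^{*-10}$, simultaneously for all $\alpha$-sparse $\cS$, the modified algorithm satisfies $\fro{\widehat\T-\T^*}\le Cb\,\Rate+5\epsilon_{\min}$. No condition on $\lambda$ is needed.
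\end{theorem}

\subsection{Minimax lower bound}

We now let $\xi_\omega\sim(1-\beta)N(0,\sigma^2)+\beta Q_\omega$ independently, with $\sigma>0$ and $\beta\le1/2$. The suprema below range over the laws $Q_\omega$, over possibly randomized $\alpha$-sparse adversaries, and over $\T^*\in\MM_{\br,\mu}$ with $\lambda(\T^*)\ge\lambda_0$. The condition $r_k\le r^*/r_k$ only says that tensors of Tucker rank $\br$ exist.

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $\mu\ge2$, $r_k\le r^*/r_k$ for all $k$, and $\dmin\ge C(\nu+\log^3d^*)$. Fix any $\lambda_0\ge0$.
\begin{enumerate}
\item[(1)] If $\alpha\le1/\nu$, then $\inf_{\widehat\T}\sup\PP\big(\fro{\widehat\T-\T^*}\ge c\sigma\Rate\big)\ge c$.
\item[(2)] If $\alpha\ge2^{m-1}/\nu$, then $\inf_{\widehat\T}\sup\PP\big(\fro{\widehat\T-\T^*}\ge M\big)\ge1/4$ for every $M<\infty$.
\end{enumerate}
\end{theorem}

Thus Theorems~\ref{thm:main} and~\ref{thm:mat} are sharp in both the rate and the range of $\alpha$, up to constants depending on $m$. We make no such claim for the range of $\beta$ or for the factor $\sqrt{r^*}$ in $\Lambda$.

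\section{Entrywise Error, Sample Splitting and Optimality}\label{sec:entry}

In this section $m\ge3$, $d_1=\dots=d_m=d$ and $n=d^{m-1}$. We assume $\beta=0$, so any contamination is part of $\cS$. We also assume
\begin{equation}\label{eq:anti}
\PP(|\xi_\omega|\le t)\le t/b_1\qquad\text{for all }t>0\text{ and all }\omega.
\end{equation}
Constants $C',C''$ may depend on $m,\mu,\bar r$ and $b/b_1$.

Run Algorithm~\ref{alg} with $\epsilon_{\min}\le b$, and let $\widehat M_k$ be a best rank-$r_k$ approximation of $\fM_k(\widehat\T)$. Regress each observed slice on the fitted slices:
\begin{equation}\label{eq:polish}
a_{k,i}\in\arg\min\big\{\|\Y_{k,i}-a^\top\widehat M_k\|_1:\ \|a\|_2^2\le2\mu r_k/d\big\}.
\end{equation}
Let $B_k$ have rows $a_{k,i}^\top$, and set $\widetilde\T=\widehat\T\cdot\llbracket B_1,\dots,B_m\rrbracket$. Every step uses all the data.

A variant $\widetilde\T^{\rm loo}$ computes $\widehat M_k$ in \eqref{eq:polish} from a run, with parameter $2\mu$, on the tensor with slice $(k,i)$ deleted. The vector $a_{k,i}$ is then padded with a zero in position $i$.

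\begin{theorem}\label{thm:entry}
Suppose Assumption~\ref{as} and \eqref{eq:anti} hold with $\beta=0$. Let $d\ge C'$, $\alpha\le1/C'$ and $\lambda\ge C'bd^{m/4}$. With probability at least $1-d^{*-8}$, the following hold whenever $\cS$ is $\alpha$-sparse.
\begin{enumerate}
\item[(1)] $\displaystyle\|\widetilde\T-\T^*\|_\infty\le C'b\Big(\sqrt{\frac{\log d}{n}}+\alpha+\frac{bd}{\lambda}\Big(\frac1{\sqrt n}+\alpha\Big)\Big)$.
\item[(2)] If the pairs $(\xi_\omega,\cS_\omega)$ are independent across $\omega$, then $\|\widetilde\T^{\rm loo}-\T^*\|_\infty\le C'b\big(\sqrt{(\log d)/n}+\alpha\big)$.
\end{enumerate}
\end{theorem}

Part (2) covers deterministic $\cS$. It also covers Huber's model, whose outliers are $\alpha$-sparse with high probability when $\alpha$ is twice the contamination level plus $C(\log d)/n$. If $m\ge4$ or $\lambda\ge bd$, part (1) reduces to the same rate. That rate is optimal, but the additional term in (1) cannot be removed in general.

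\begin{theorem}\label{thm:elower}
Let the noise be $N(0,\sigma^2)$.
\begin{enumerate}
\item[(1)] Under the conditions of Theorem~\ref{thm:lower}(1), the minimax sup-norm error is at least $c\sigma(\sqrt{(\log d)/n}+\alpha)$ with probability at least $c$.
\item[(2)] Let $m=3$, $\br=(1,1,1)$, $\mu=4$, $d\ge C$, $C(\log d)/d^2\le\alpha\le1$ and $0<\lambda_0\le c\sigma d/\sqrt{\log d}$. Take the supremum over $\alpha$-sparse adversaries and over $\T^*\in\MM_{\br,\mu}$ with $\lambda_0/3\le\lambda(\T^*)\le\lambda_0$. Then
\[
\inf_{\widehat\T}\sup\PP\Big(\|\widehat\T-\T^*\|_\infty\ge c\min\Big\{\frac{\lambda_0}{d^{3/2}},\ \frac{\sigma^2\alpha d}{\lambda_0\sqrt{\log d}}\Big\}\Big)\ge\frac14 .
\]
\end{enumerate}
\end{theorem}

For example, take $\lambda_0=\sigma d^{7/8}$ and $\alpha=d^{-3/4}$. Independent contamination permits an error of order $\sigma d^{-3/4}$, while an adaptive adversary forces $\sigma d^{-5/8}/\sqrt{\log d}$. For $1/d\le\alpha\le\lambda_0^2/(\sigma^2d^{5/2})$, Theorem~\ref{thm:elower}(2) matches Theorem~\ref{thm:entry}(1) up to a factor $\sqrt{\log d}$.

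We do not determine the entrywise rate against an adaptive adversary when $m=3$, $\alpha\ll1/d$ and $\lambda\ll bd$. We also leave open the sharp dependence of entrywise rates on $\mu$ and $\br$, the case $m=2$, and whether the sub-gradient iterates of \citet{SX} are themselves entrywise optimal.

\appendix

\section{Proofs of the Frobenius Norm Bounds}

The technical Lemmas~\ref{lem:margin}--\ref{lem:tan} are proved in Appendix~\ref{app:tech}. Let $\Omega$ be the support of $\cS$, and let
\[
L(\Delta)=\sum_\omega(|\xi_\omega-\Delta_\omega|-|\xi_\omega|)
\]
be the uncorrupted loss increment on the entries under consideration. The corresponding summands of $\cL$ and $L$ agree outside $\Omega$, and they differ by at most $2|\Delta_\omega|$ on $\Omega$. On a slice with $n$ entries, \eqref{eq:cond} gives
\begin{equation}\label{eq:slicecorr}
2\sum_{\omega\in\Omega}|\Delta_\omega|+2\beta\|\Delta\|_1\le2(\sqrt\alpha+\beta)\sqrt n\,\fro\Delta\le\tfrac\eta2\sqrt{n/\nu}\,\fro\Delta .
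\end{equation}

\subsection{Proof of Lemma~\ref{lem:reg}}

\paragraph{Part (1).} Put $n=d_k^-$. Since $m\ge3$, both sides of a flattened slice are at most $n/\dmin$. A Rademacher matrix of this shape has expected operator norm at most $C\sqrt{n/\dmin}$, and $n/\dmin\ge\log d^*$. Hence Lemma~\ref{lem:margin} applies with $p=C\sqrt{n/\dmin}\,\|\cdot\|_*$. By \eqref{eq:cond}, $40p$ is at most the nuclear norm part of $p_k$. Now use \eqref{eq:slicecorr}.

\paragraph{Part (2).} Apply Lemma~\ref{lem:margin} with
\[
p(\Delta)=C\inf\big\{\sqrt{\DoF}\|\Delta_1\|_{\rm a}+w\|\Delta_2\|_\Gamma:\ \Delta=\Delta_1+\Delta_2\big\}.
\]
Its hypotheses follow from Lemma~\ref{lem:width} and from $\min\{\DoF,w^2\}\ge\log d^*$. The corruptions cost at most $2\alpha\|\Delta\|_{\rm c}$.

\paragraph{Part (3).} Let $u=\T^*_{1,i}$ and $n=d_1^-$. If $\omega\notin\Omega$ and $\xi_\omega u_\omega\ge0$, then $|\Y_\omega|\ge|u_\omega|$. The event $\xi_\omega u_\omega\ge0$ has probability at least $1/2-\beta$. By Hoeffding's inequality and \eqref{eq:flat}, with probability at least $1-d^{*-15}$,
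\[
\|\Y_{1,i}\|_1\ge(\tfrac12-\beta)\|u\|_1-C\sqrt{\log d^*}\fro u-\alpha n\|u\|_\infty
\ge\Big(\tfrac12-\beta-C\sqrt{\tfrac{\nu\log d^*}{n}}-\alpha\nu\Big)\|u\|_1 .
\]
The right side is at least $\|u\|_1/4$. Summing over $i$ gives $\fro{\T^*}\le\|\T^*\|_1\le4\|\Y\|_1$.

There are at most $d^*$ slices, so a union bound finishes the proof. None of the events used depends on $\cS$. \qed

\subsection{Proof of Lemma~\ref{lem:ret}}

We have $P_k\preceq2A_k$. So $P_k$ has rank at most $2r_k$ and diagonal at most $2\mu r_k/d_k$, which gives $\mathrm{Ret}(\Z)\in\MM_{2\br,\mu}$.

Put $\mathcal E=\Z-\T^*$ and $e=\max_k\|\mathcal E\|_{(k)}$. Multiplication along mode $k$ by a contraction does not increase $\|\cdot\|_{(k)}$. Since $P_k^*$ is feasible for the program defining $A_k$,
\[
\|\Z\times_k(I-A_k)\|_{(k)}\le\|\mathcal E\times_k(I-P_k^*)\|_{(k)}\le e .
\]
Therefore $\|\T^*\times_k(I-A_k)\|_{(k)}\le2e$. The choice $Q=\bigotimes_{j\ne k}P_j^*$ shows that this norm equals the Frobenius norm. As $I-P_k\preceq4(I-A_k)^2$, we get $\fro{\T^*\times_k(I-P_k)}\le4e$.

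The choice $Q=\bigotimes_{j\ne1}P_j$ gives $\fro{\mathcal E\cdot\llbracket P_1,\dots,P_m\rrbracket}\le e$. By telescoping,
\[
\fro{\mathrm{Ret}(\Z)-\T^*}\le e+\sum_k\fro{\T^*\times_k(I-P_k)}\le(4m+1)e.\qed
\]

\subsection{Proof of Theorem~\ref{thm:main}}

Work on the event of Lemma~\ref{lem:reg}. For a large $C_1$, put $\epsilon^*=C_1b\big(\Rate+\Lambda\mathbf 1\{\lambda<C_1b\Lambda\}\big)$. Suppose that
\[
\T_l\in\MM_{2\br,\mu},\qquad\fro{\T_l-\T^*}\le\epsilon_l,\qquad\epsilon_l\ge\epsilon^*.
\]
We show that the program is feasible and that $\fro{\mathrm{Ret}(\Z_l)-\T^*}\le\epsilon_l/2$.

\paragraph{Feasibility.} The tensor $\T^*$ satisfies \eqref{eq:c1} by Lemmas~\ref{lem:tan} and~\ref{lem:width}, and it satisfies \eqref{eq:c2} by Lemma~\ref{lem:cover}. Fix $k$, and put
\[
q=\eta\sqrt{d_k^-/\nu},\qquad h_i=p_k\big((\T^*-\T_l)_{k,i}\big).
\]
Each flattened slice of $\T^*-\T_l$ has rank at most $3\bar r$, so $\|h\|_2\le3q\epsilon_l$. Lemma~\ref{lem:reg}(1) and the triangle inequality for $p_k$ give, for every $X$,
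\begin{equation}\label{eq:F}
F_{k,i}(X)-F_{k,i}(\T^*_{k,i})\ge\tfrac14\Phi(X-\T^*_{k,i})-2h_i-Cb .
\end{equation}
In particular $G_{k,i}(\T^*)\le2h_i+Cb$. Since $\epsilon_l\ge C_1b\sqrt{d_k}$ and $d_k^-\ge\nu$, we have $Cb\sqrt{d_k}\le q\epsilon_l$. Hence $\T^*$ also satisfies \eqref{eq:c3}.

\paragraph{Large entries.} Let $\Delta=\Z_l-\T^*$. The left side of \eqref{eq:F} at $X=(\Z_l)_{k,i}$ is at most $G_{k,i}(\Z_l)$. By \eqref{eq:c3},
\[
\textstyle\big(\sum_i\Phi(\Delta_{k,i})^2\big)^{1/2}\le4(7+6+1)q\epsilon_l.
\]
Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is $\Delta$ clipped to $[-4b,4b]$. Then $\|\Delta''_{k,i}\|_1\le\Phi(\Delta_{k,i})$, so
\begin{equation}\label{eq:large}
\textstyle\big(\sum_i\|\Delta''_{k,i}\|_1^2\big)^{1/2}\le56\,\eta\sqrt{d_k^-/\nu}\,\epsilon_l\qquad\text{for every }k.
\end{equation}

\paragraph{Small entries.} Optimality gives $\cL(\Delta)\le0$. Both $\Z_l$ and $\T^*$ satisfy \eqref{eq:c1} and \eqref{eq:c2}, and $\|\cdot\|_{\rm a}\le\fro\cdot$ on $\TT_l$. Lemma~\ref{lem:reg}(2) therefore yields
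\[
\Phi(\Delta)\le C\big(\epsilon_l\Rate+\epsilon_l\Lambda\delta_l+b\big).
\]
Weyl's inequality gives $\delta_l\le\min\{1,2\epsilon_l/\lambda\}$. In both cases of the definition of $\epsilon^*$, it follows that $b\Lambda\delta_l\le2\epsilon_l/C_1$. Also $b\le b\Rate\le\epsilon_l/C_1$. Consequently
\begin{equation}\label{eq:small}
\fro{\Delta'}^2\le4b\,\Phi(\Delta)\le C\epsilon_l^2/C_1 .
\end{equation}

\paragraph{Contraction.} Every entry of a positive semidefinite matrix $Q$ is bounded in absolute value by its largest diagonal entry. So \eqref{eq:large} and \eqref{eq:small} give
\[
\|\Delta\|_{(k)}\le\fro{\Delta'}+\Big(\frac{2^{m-1}\nu}{d_k^-}\sum_i\|\Delta''_{k,i}\|_1^2\Big)^{1/2}\le\Big(\sqrt{C/C_1}+56\cdot2^{(m-1)/2}\eta\Big)\epsilon_l .
\]
By the choice of $\eta$, for large $C_1$ this is at most $\epsilon_l/(8m+2)$. Lemma~\ref{lem:ret} gives $\fro{\mathrm{Ret}(\Z_l)-\T^*}\le\epsilon_l/2$. In particular, the exit rule is not triggered.

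\paragraph{Output.} Lemma~\ref{lem:reg}(3) starts the induction. Let $l^*$ be the first index with $\epsilon_l<\epsilon^*$ or $\epsilon_l\le\epsilon_{\min}$. The algorithm reaches this index, and $\fro{\T_{l^*}-\T^*}\le\epsilon_{l^*}$. Later accepted steps move the iterate by at most $\sum_{l\ge l^*}2\epsilon_l=4\epsilon_{l^*}$ in total. The final error is thus at most $5\max\{\epsilon^*,\epsilon_{\min}\}$.

For the last assertion of the theorem, note that $\|\T^*-\T_l\|_{\rm a}\le\epsilon_l$. We can then use Lemma~\ref{lem:reg}(2) with $\Delta_2=0$, and $\Lambda$ disappears from the argument. \qed

\subsection{Proof of Theorem~\ref{thm:mat}}

Apply Lemma~\ref{lem:margin} to the whole matrix with $p=C\sqrt{\bar d}\|\cdot\|_*$. Apply it also to each row, on the row space of $\T^*$, with $p=C\sqrt{r+\log d^*}\|\cdot\|_2$, and likewise to each column. The proof of Lemma~\ref{lem:reg}(3) is unchanged.

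We use the induction above with $\epsilon^*=C_1b\Rate$, and we write $\epsilon=\epsilon_l$. The main task is to show that $\T^*$ satisfies \eqref{eq:c4}. The transposed constraint is handled in the same way.

\paragraph{The sets $\mathbb B_i$ contain the true rows.} Let $a^*$ be the $i$-th column of $P_1^*$, so that $\|a^*\|_2^2\le\nu/d_1$ and $a^{*\top}\T^*=\T_i^*$. Write $a_i^\top\T_l-\T_i^*=u+e$, where
\[
u=(a_i-a^*)^\top\T^*,\qquad e=a_i^\top(\T_l-\T^*).
\]
Both $e$ and $a^{*\top}(\T_l-\T^*)$ have Euclidean norm at most $\epsilon\sqrt{\nu/d_1}$. Comparing $a_i$ with $a^*$, and using that the loss is Lipschitz in $\ell_1$, we obtain
\[
2\epsilon\sqrt{\nu d_2/d_1}\ \ge\ \cL_{1,i}(u)\ \ge\ \tfrac14\Phi(u)-q\|u\|_2-Cb .
\]
The second inequality follows from Lemma~\ref{lem:margin} and \eqref{eq:slicecorr}.

Suppose $\|u\|_\infty>b$. Then \eqref{eq:flat} gives $\Phi(u)\ge\|u\|_2^2/\|u\|_\infty\ge\sqrt{d_2/\nu}\|u\|_2$, and also $Cb\le q\|u\|_2$. Hence $\|u\|_2\le16\nu\epsilon/\sqrt{d_1}$. So, whether or not $\|u\|_\infty>b$, we have $\T_i^*\in\mathbb B_i$. With $D=W-\T^*$, it follows that
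\begin{equation}\label{eq:rowmax}
\Psi_{2b}(D_i)\le2\rho\sqrt{d_2}\qquad\text{for all }i.
\end{equation}

\paragraph{Comparison on a set of rows.} For $A\subset[d_1]$, let $X_A$ denote $X$ with the rows outside $A$ set to zero. This operation does not increase the nuclear norm. Put $h_i=\|(\T_l-\T^*)_i\|_2$. Compare $W$ with the feasible point $W-D_A$, and bound $\cL(D_A)$ from below by Lemma~\ref{lem:margin} and \eqref{eq:slicecorr}. The result is
\begin{equation}\label{eq:rows}
\sum_{i\in A}\big(\tfrac14\Phi(D_i)-2qh_i\big)+\tau\big(\|W-\T_l\|_*-\|(W-\T_l)_{A^c}\|_*\big)\le\tau\sqrt{3r}\,\epsilon+C\sqrt{\bar d}\|D\|_*+Cb .
\end{equation}
First take $A=[d_1]$. We have $q\sum_ih_i\le\sqrt{d^*}\epsilon$, $\sqrt{\bar d}=\tau\dmin^{-1/4}$, $b\le\epsilon$ and $\|D\|_*\le\|W-\T_l\|_*+\sqrt{3r}\epsilon$. These give $\|D\|_*\le C\dmin^{1/4}\epsilon$. Therefore the right side of \eqref{eq:rows} is at most $C\sqrt r\tau\epsilon$.

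Next take $A=\{i:\Phi(D_i)>8qh_i\}$, and put $g_i=(\Psi_{2b}(D_i)-8qh_i)_+$. Since $\Psi_{2b}\le\Phi$, we get $\sum_ig_i\le C\sqrt r\tau\epsilon$. Combining this with \eqref{eq:rowmax} and $\dmin\ge C\nu^{10}$ yields
\[
\sum_ig_i^2\le C\nu\sqrt r\,d_2\,\dmin^{-1/4}\epsilon^2\le q^2\epsilon^2 .
\]
Thus $(\sum_i\Psi_{2b}(D_i)^2)^{1/2}\le9q\epsilon$, and $\T^*$ satisfies \eqref{eq:c4}.

\paragraph{Conclusion.} The remaining constraints hold at $\T^*$ by Lemma~\ref{lem:cover} and because $\T^*-\T_l$ has rank at most $3r$. Let $\Delta=\Z_l-\T^*$. The inequality $\Psi_{4b}(x+y)\le\Psi_{2b}(x)+\Psi_{2b}(y)$ gives \eqref{eq:large}, with $18$ in place of $56$. Since $\|\Delta\|_*\le2\sqrt{3r}\epsilon$ and $r\bar d\le\DoF$, Lemma~\ref{lem:margin} gives $\Phi(\Delta)\le C(\epsilon\Rate+b)$. This proves \eqref{eq:small}. The last two paragraphs of the preceding proof now apply unchanged. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

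We bound the risk below by each of the three terms of $\Rate$ in turn. Let the columns of $U_j$ be the normalized indicators of $r_j$ disjoint sets of size $\lfloor d_j/r_j\rfloor$. The squared row norms of $U_j$ are strictly below $\mu r_j/d_j$. Take a core $\cC$ of full Tucker rank, which is a generic property, and let $\T_0=t\,\cC\cdot\llbracket U_1,\dots,U_m\rrbracket$.

Consider bounded perturbations of $\T_0$ of the form
\begin{equation}\label{eq:pert}
\cC'\cdot\llbracket U_1,\dots,U_m\rrbracket\qquad\text{or}\qquad\cC\cdot\llbracket U_1,\dots,U_{k-1},V,U_{k+1},\dots,U_m\rrbracket .
\end{equation}
As $t\to\infty$, they preserve the Tucker rank and move at most one column space, by $o(1)$, while the signal strength diverges. For large $t$ the perturbed tensors therefore belong to the class.

\paragraph{Dense noise.} The perturbations \eqref{eq:pert} form linear spaces of dimensions $r^*$ and $d_kr_k$. For a Gaussian mean in a $D$-dimensional ball of radius $\sigma\sqrt D$, every estimator errs by $c\sigma\sqrt D$ with probability at least $c$ at some point. This gives the term $\sigma\sqrt{\DoF}$.

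\paragraph{Huber's contamination.} Take the perturbation of the first type that equals $\beta\sigma$ on the product of the supports of the $U_j$. This product has at least $2^{-m}d^*$ entries. At each entry the two Gaussian laws are within total variation $\beta$. They therefore have a common $\beta$-contamination, as in \citet{CGR}. The two models then have the same law, which gives the term $\sigma\beta\sqrt{d^*}$.

\paragraph{Sparse corruption.} Order the modes so that $r_1\le\dots\le r_m$. For $j\ge2$, redefine $U_j$ using disjoint sets $B_{j,1},\dots,B_{j,r_j}$ of size $\lceil d_j/(\mu r_j)\rceil$. These factors are still $\mu$-incoherent. Choose disjoint sets $B_{1,1},\dots,B_{1,r_1}\subset[d_1]$ of size $\lceil d_1/(\mu r_m)\rceil$, and put
\[
\Delta=h\sum_{s\le r_1}\mathbf 1_{B_{1,s}}\otimes\cdots\otimes\mathbf 1_{B_{m,s}} .
\]
Every slice meets at most one block, and $\nu=\prod_{j\ge2}\mu r_j$. So the support of $\Delta$ occupies at most a fraction $2^{m-1}/\nu$ of every slice. Moreover
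\[
\fro\Delta^2\ge h^2r_1d^*/(\nu\mu r_m)=h^2\chi d^*/\nu^2 .
\]
The tensor $\Delta$ has the second form in \eqref{eq:pert}, with $k=1$ and a superdiagonal core. Choose a full-rank core $\cC$ arbitrarily close to that one, and then take $t$ large. We obtain $\T_0,\T_1$ in the class with $\T_1-\T_0$ arbitrarily close to $\Delta$. The discrepancy has an arbitrarily small effect in total variation.

If $\alpha\ge2^{m-1}/\nu$, the adversary can add $\Delta$ to $\T_0$, and $h$ is arbitrary. This proves (2).

For (1), take $h=2^{-m}\alpha\nu\sigma$ and couple the two Gaussian arrays maximally, entry by entry. The expected fraction of disagreements in each slice is at most $\alpha/2$. If $\alpha d^*/\bar d\ge C\log d^*$, Chernoff's bound shows that the difference is $\alpha$-sparse with probability at least $3/4$. On that event the adversary turns the first array into the second. Every estimator then errs by at least $\fro\Delta/3\ge c\sigma\alpha\sqrt{\chi d^*}$, with probability at least $1/4$, under one of the two models.

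If instead $\alpha d^*/\bar d<C\log d^*$, then $\alpha^2\chi d^*\le C\chi\bar d^2(\log d^*)^2/d^*$. By the size condition this is at most $C\bar d$ for $m\ge3$ and at most $Cr\bar d$ for $m=2$. The dense noise bound then suffices. \qed

\section{Proofs of the Entrywise Bounds}

\subsection{Proof of Theorem~\ref{thm:entry}}

By Theorem~\ref{thm:main}, $\fro{\widehat\T-\T^*}\le\epsilon:=C'b(\sqrt d+\alpha d^{m/2})$. Fix a slice $(k,i)$, and abbreviate $M=\fM_k(\T^*)$ and $\widehat M=\widehat M_k$. Then $\fro{\widehat M-M}\le2\epsilon$. Put
\[
\rho=C'b(1+\alpha\sqrt n),\qquad\delta=\min\{1,2\epsilon/\lambda\}.
\]
Let $a^*$ be the $i$-th column of $P_k^*$, and write
\[
a_{k,i}^\top\widehat M-\T^*_{k,i}=e+X,\qquad e=a^{*\top}(\widehat M-M),\qquad X=(a_{k,i}-a^*)^\top\widehat M .
\]
Decompose $X=u+x$, where $u$ is the projection of $X$ onto the row space of $M$. Then
\begin{equation}\label{eq:ex}
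\fro e\le\rho,\qquad\fro x\le\min\{\rho,\delta\fro X\}.
\end{equation}
The bound $\fro x\le\rho$ holds because $x$ is also a projection of $(a_{k,i}-a^*)^\top(\widehat M-M)$. For the other bound, if $\delta<1$ then the two row spaces have dimension $r_k$, and the sine of their largest angle is at most $2\epsilon/\lambda$. Both $X$ and $u$ are flat. The tensors $e$, $x$ and $e+x$ have all Tucker ranks at most $3\bar r$.

\paragraph{Uniform events.} Let $\varsigma$ be the array of signs of the noise on the slice. By \eqref{eq:anti} and $\beta=0$, its entries are independent Rademacher variables. Let $N(v)=\#\{\omega:|\xi_\omega|\le|v_\omega|\}$. We claim that, with probability at least $1-Cd^{*-15}$,
\begin{align}
&|\ip\varsigma v|\le C'\sqrt{\log d}\fro v,\qquad L(v)\ge\tfrac14\Phi(v)-C'\sqrt{\log d}\fro v-Cb,\label{eq:u1}\\
&|\ip\varsigma{v'}|\le C'\sqrt d\fro{v'},\qquad N(v'')\le C'(\sqrt n\rho/b_1+d).\label{eq:u2}
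\end{align}
Here $v$ ranges over the row space of $M$, the tensors $v',v''$ have Tucker ranks at most $3\bar r$, and $\fro{v''}\le2\rho$. The first three bounds follow from Lemmas~\ref{lem:margin} and~\ref{lem:width} and from \eqref{eq:hoeff}.

For the last bound, let $y_j(s)$ be the norm of row $s$ of an orthonormal basis of the mode-$j$ column space of $v''$. Put $z_j(s)=\lfloor\sqrt d\,y_j(s)\rfloor+1$. Then
\[
|v''_\omega|\le2\rho n^{-1/2}\prod_{j\ne k}z_j(\omega_j),\qquad\sum_sz_j(s)\le d(\sqrt{3\bar r}+1).
\]
There are at most $e^{C'd}$ such integer arrays $z$. For a fixed $z$, the number of $|\xi_\omega|$ below this envelope is a sum of independent indicators. By \eqref{eq:anti}, its mean is at most $C'\sqrt n\rho/b_1$. It exceeds twice its mean plus $t$ with probability at most $e^{-t}$. A union bound proves the claim.

\paragraph{One regression.} Put $s=C''b(\sqrt{\log d}+\alpha\sqrt n+\delta\sqrt d)$ with $C''$ large. For large $d$ and small $\alpha$ we have $2\rho\le s\le b\sqrt n$. We prove that $\fro X\le s$.

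Suppose not, and scale $X,u,x$ down so that $\fro X=s$. The bounds \eqref{eq:ex} persist, and convexity gives $\cL_{k,i}(e+X)\le\cL_{k,i}(e)$. We have $\fro u\ge s/2$, and $X,u,x$ have sup-norm at most $C's/\sqrt n$. Removing the corruptions,
\begin{equation}\label{eq:up}
L(e+X)-L(e)\le2\alpha n\|X\|_\infty\le C'\alpha\sqrt n\,s .
\end{equation}

Write $L(v)=\sum_\omega J_\omega(v_\omega)-\ip\varsigma v$, where $J_\omega(t)=2(\varsigma_\omega t-|\xi_\omega|)_+$. For all real $y,t$,
\[
J_\omega(y+t)-J_\omega(y)\ge J_\omega(t/2)-3|t|\,\mathbf 1\{|\xi_\omega|\le|y|\}.
\]
If $|\xi_\omega|\le|y|$, this holds because $J_\omega$ is $2$-Lipschitz. Otherwise $J_\omega(y)=0$, and $J_\omega(t/2)>0$ implies $\varsigma_\omega(y+t)\ge\varsigma_\omega t/2$. Apply this inequality entrywise with $(y,t)=(e,x)$ and then with $(y,t)=(e+x,u)$. We obtain
\begin{align*}
L(e+X)-L(e)&\ge L(u/2)-\tfrac12\ip\varsigma u-\ip\varsigma x-C'sn^{-1/2}\big(N(e)+N(e+x)\big)\\
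&\ge\tfrac14\Phi(u/2)-C's\big(\sqrt{\log d}+\alpha\sqrt n+\delta\sqrt d\big).
\end{align*}
The second line uses \eqref{eq:u1}, \eqref{eq:u2}, $d\le\sqrt n$ and $b\le s$. Since $\|u\|_\infty\le C'b$, we have $\Phi(u/2)\ge s^2/(C'b)$. For large $C''$ this contradicts \eqref{eq:up}. Hence $\fro X\le s$, and
\[
\fro{a_{k,i}^\top M-\T^*_{k,i}}\le\fro X+\rho\le2s .
\]

\paragraph{Entrywise norm.} Take a union bound over the slices. By telescoping,
\[
\widetilde\T-\T^*=(\widehat\T-\T^*)\cdot\llbracket B_1,\dots,B_m\rrbracket+\sum_k\T^*\cdot\llbracket B_1,\dots,B_{k-1},B_k-I,P^*_{k+1},\dots,P^*_m\rrbracket .
\]
The rows of $B_j$ and $P_j^*$ have norm at most $C'/\sqrt d$. By the Cauchy--Schwarz inequality,
\[
\|\widetilde\T-\T^*\|_\infty\le C'\big(\epsilon d^{-m/2}+s/\sqrt n\big).
\]
Since $\delta\sqrt d\le C'(bd/\lambda)(1+\alpha\sqrt n)$, this proves (1).

\paragraph{Leaving out a slice.} Let $\ell=(P_k^*)_{ii}\le\mu r_k/d$. Deleting row $i$ of an orthonormal basis of the range of $P_k^*$ leaves a matrix whose singular values are at least $\sqrt{1-\ell}$. So the reduced tensor is $2\mu$-incoherent, has signal strength at least $\lambda/2$, and has the same mode-$k$ row space. Its corruption is $2\alpha$-sparse. Theorem~\ref{thm:main} therefore applies to it.

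Let $a^*$ be the $i$-th column of $P_k^*$ with entry $i$ deleted, divided by $1-\ell$. Then $\|a^*\|_2^2=\ell/(1-\ell)\le2\mu r_k/d$, and $a^*$ reproduces $\T^*_{k,i}$ from the other slices. The preceding argument applies with this $a^*$.

Now the row space of $\widehat M$ is independent of $\varsigma$. Hence $|\ip\varsigma X|\le C'\sqrt{\log d}\fro X$ on that space with probability at least $1-d^{*-15}$. Together with \eqref{eq:u1}, this gives $|\ip\varsigma x|\le C's\sqrt{\log d}$. The term $\delta\sqrt d$ can therefore be omitted from $s$. A union bound over the $md$ runs proves (2). \qed

\subsection{Proof of Theorem~\ref{thm:elower}}

\paragraph{Part (1).} The term $\sigma\alpha$ follows from Theorem~\ref{thm:lower}, because $\fro\cdot\le\sqrt{d^*}\|\cdot\|_\infty$. For the other term, take $\T_0$ as in \eqref{eq:pert} and a unit vector $u$ in the row space of $\fM_1(\T_0)$. Adding $c\sigma\sqrt{\log d}\,u$ to one of the $d$ mode-one slices gives $d$ members of the class. They are $c\sigma\sqrt{(\log d)/n}$ apart in sup-norm, and their pairwise Kullback--Leibler divergences are $c^2\log d$. Fano's inequality finishes the proof.

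\paragraph{Part (2).} Let $\sigma=1$. For a small constant $c_1$, put
\[
h=\lambda_0d^{-3/2},\qquad\theta=\min\Big\{1,\frac{c_1\alpha}{h^2\sqrt{d\log d}}\Big\},\qquad\gamma=\theta h\sqrt d\le\frac c{\sqrt{\log d}} .
\]
Consider the two priors
\[
\T^\pm=h\,(\pm\theta,1,\dots,1)\otimes v^\pm\otimes\mathbf 1,
\]
where the entries of $v^\pm$ are independent and uniform on $[-1,1]$. With probability tending to one, $\|v^\pm\|_2^2\ge d/4$, and then $\T^\pm$ is in the stated class. We couple the uncorrupted observations $\Y^\pm$.

By the symmetry of the prior, the slices $\Y^+_{1,1}$ and $\Y^-_{1,1}$ have the same law. Take them equal, and let $y_j$ be $d^{-1/2}$ times the sum of row $j$ of this common slice. Given the slice, the $v_j^\pm$ are independent across $j$. Their densities on $[-1,1]$ are proportional to $\exp(\pm\gamma y_jv-\gamma^2v^2/2)$.

With probability tending to one, $\max_j|y_j|\le3\sqrt{\log d}$. On this event both densities are at least $1/4$, and they differ by at most $C\gamma|y_j|$. The quantile coupling then gives
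\[
\|v^+-v^-\|_\infty\le C\gamma\sqrt{\log d}\le1/2 .
\]
Couple the remaining entries of $\Y^\pm$ maximally and independently. Each pair disagrees with probability at most $Ch\gamma\sqrt{\log d}\le\alpha/2$. By Chernoff's bound, $\Y^+-\Y^-$ is $\alpha$-sparse with probability tending to one.

Under the first prior, the adversary draws $\Y^-$ from this coupling and presents it whenever the difference is $\alpha$-sparse. Under the second prior it does nothing. With probability tending to one, some $|v_j^+|\ge1/2$, and then
\[
\|\T^+-\T^-\|_\infty\ge\theta h|v_j^++v_j^-|\ge\theta h/2 .
\]
So with probability at least $3/4$, the two data sets coincide while the two admissible truths are $\theta h/2$ apart. Any estimator therefore errs by $\theta h/4$ with probability at least $3/8$ under one of the priors. Substituting the values of $\theta$ and $h$ gives the result. \qed

\section{Technical Lemmas}\label{app:tech}

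We use the functional Hoeffding inequality \citep[Theorem 3.26]{W}. Let $Z=\sup_f\sum_\omega f_\omega(\xi_\omega)$ with independent $\xi_\omega$. Suppose that $f_\omega$ takes values in an interval of length $\ell_{f,\omega}$. Then
\begin{equation}\label{eq:hoeff}
\PP(Z\ge\EE Z+s)\le\exp\Big(-s^2\big/\big(4\sup\nolimits_f\textstyle\sum_\omega\ell_{f,\omega}^2\big)\Big).
\end{equation}
Below, $\varepsilon$ denotes an array of independent Rademacher variables.

\begin{lemma}\label{lem:margin}
Suppose Assumption~\ref{as} holds. Let $p$ be a norm on a fixed linear space of arrays indexed by a subset of the entries. Suppose that $p(\Delta)\ge\sqrt{\log d^*}\fro\Delta$ and $\EE\sup_{p(\Delta)\le1}\ip\varepsilon\Delta\le1$. With probability at least $1-d^{*-15}$, every $\Delta$ in this space satisfies
\[
L(\Delta)\ge\tfrac14\Phi(\Delta)-2\beta\|\Delta\|_1-40\big(p(\Delta)+b\big).
\]
\end{lemma}

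\begin{proof}
For $t>0$,
\[
\EE(|\xi-t|-|\xi|)=\int_0^t\big(2\PP(\xi\le s)-1\big)\,ds\ge\tfrac14\min\{t^2/b,t\}-2\beta t .
\]
Negative $t$ is handled in the same way. Hence $\EE L(\Delta)\ge\frac14\Phi(\Delta)-2\beta\|\Delta\|_1$.

Let $Z_t=\sup_{p(\Delta)\le t}(\EE L(\Delta)-L(\Delta))$. Symmetrization and the contraction inequality give $\EE Z_t\le4t$. The summand at $\omega$ has range at most $2|\Delta_\omega|$. So \eqref{eq:hoeff} gives $Z_t\le20t$ with probability at least $1-d^{*-16}$. Take a union bound over $t=b,2b,\dots,2^Jb$, where $J=\lceil\log_2d^*\rceil$. This proves the claim when $p(\Delta)\le2^Jb$.

Otherwise write $\Delta=s\Delta_0$ with $s>1$ and $p(\Delta_0)=2^Jb\ge bd^*$. By convexity, $L(\Delta)\ge sL(\Delta_0)$. Also $\Phi(\Delta_0)\ge\|\Delta_0\|_1-bd^*$. Hence
\[
L(\Delta)\ge(\tfrac14-2\beta)\|\Delta\|_1-21p(\Delta),
\]
and $\|\Delta\|_1\ge\Phi(\Delta)$ completes the proof.
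\end{proof}

\begin{lemma}\label{lem:width}
We have $\fro\X\le\min\{\|\X\|_{\rm a},\|\X\|_\Gamma\}$ for all $\X$. If $\X$ has Tucker rank at most $3\br$, then $\|\X\|_\Gamma\le\sqrt{3^mr^*}\fro\X$. Moreover $\EE\sup_{\|\X\|_{\rm a}\le1}\ip\varepsilon\X\le C\sqrt{\DoF}$. If $\dmin\ge\log^3d^*$, then $\EE\sup_{\|\X\|_\Gamma\le1}\ip\varepsilon\X\le Cw$.
\end{lemma}

\begin{proof}
The block constraint implies $\|\fM_{k_0}(\X)\|_*\le\|\X\|_\Gamma$, which gives the first claim. A unit rank-one tensor has $\|\cdot\|_\Gamma\le1$: take $\Sigma'=xx^\top$ and $\Sigma=yy^\top\otimes zz^\top=\Sigma^\Gamma$, where $x,y,z$ are its grouped unit factors. Expanding a Tucker decomposition in at most $3^mr^*$ orthonormal rank-one tensors proves the second claim.

The unit-norm tensors of Tucker rank at most $4\br$ have a $t$-net of size at most $(3(m+1)/t)^{4^m\DoF}$ for $0<t\le1$ \citep{RSS}. Dudley's entropy integral gives the third claim.

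For the last claim we may replace $\varepsilon$ by a standard Gaussian array, at the cost of a factor $\sqrt{\pi/2}$. Let $G$ be its mode-$k_0$ matricization, with rows $g_i$. For $\|\X\|_\Gamma\le1$, the block constraint and $\Sigma^\Gamma\succeq0$ give
\[
\ip G{\fM_{k_0}(\X)}^2\le\tr\Sigma'\cdot\ip{G^\top G}\Sigma\le\ip{(G^\top G)^\Gamma}{\Sigma^\Gamma}\le\|(G^\top G)^\Gamma\| .
\]
The matrix $(G^\top G)^\Gamma$ is a partially transposed Wishart matrix, a model studied by \citet{Aubrun}. Its mean is $d_{k_0}I$.

Let $H$, with rows $h_i$, be an independent copy of $G$. Jensen's inequality and the orthogonal change of variables $(G\pm H)/\sqrt2$ give
\[
\EE\|(G^\top G)^\Gamma-d_{k_0}I\|\le2\EE\|X\|,\qquad X_{(p,q),(p',q')}=\sum_ig_i(p,q')h_i(p',q).
\]
We apply the following bound of \citet[Corollary 2.2 and Lemma 2.5]{BBvH}. A centered $N\times N$ matrix $X$ with jointly Gaussian entries satisfies
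\[
\EE\|X\|\le C(\sigma+v\log^{3/2}N),\qquad\sigma^2=\max\{\|\EE XX^\top\|,\|\EE X^\top X\|\},
\]
where $v^2$ is the operator norm of the covariance matrix of its entries.

Condition on $H$. Then $\EE XX^\top=n_2\,I\otimes H_2^\top H_2$, where $H_2$ is $H$ reshaped to size $n_1d_{k_0}\times n_2$. The matrix $\EE X^\top X$ has the same form with $n_1$ and $n_2$ exchanged. Also $v\le\|H\|$. Averaging over $H$, we obtain
\[
\EE\sigma^2\le C(d^*+n_1^2+n_2^2)\le Cd^*,\qquad\EE v^2\le C(d_{k_0}+d_{k_0}^-)\le Cd^*/\dmin .
\]
Since $\dmin\ge\log^3d^*$, it follows that $\EE\|(G^\top G)^\Gamma\|\le\bar d+C\sqrt{d^*}\le Cw^2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $m\ge2$ and $\T\in\MM_{2\br,\mu}$. Then $\|\T-\T^*\|_{\rm c}\le(m+1)2^{(m-1)/2}\sqrt{\chi d^*}\,\fro{\T-\T^*}$.
\end{lemma}

\begin{proof}
Put $\Delta=\T-\T^*$. Then
\[
\Delta=\Delta\cdot\llbracket P_1^*,\dots,P_m^*\rrbracket+\sum_k\Delta\cdot\llbracket P_1^*,\dots,P_{k-1}^*,I-P_k^*,I,\dots,I\rrbracket .
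\]
Each of the $m+1$ terms has Frobenius norm at most $\fro\Delta$. In the $k$-th summand, $\Delta$ may be replaced by $\T$. So each term $\X$ has Tucker rank at most $2\br$. Moreover, in every mode $j$ except possibly one mode $k$, it is fixed by a projector with diagonal at most $2\mu r_j/d_j$.

Choose $l\ne k$ with $\max\{r_k,r_l\}=\bar r$. Let $\X^{ii'}$ be the subtensor obtained by fixing index $i$ in mode $k$ and index $i'$ in mode $l$. Incoherence in the other modes gives
\[
\|\X^{ii'}\|_\infty\le\fro{\X^{ii'}}\prod_{j\ne k,l}(2\mu r_j/d_j)^{1/2}.
\]
Suppose $r_l\le r_k$; otherwise exchange the roles of $k$ and $l$ in this step. Let $P$ project onto the mode-$l$ column space of $\X$. Then $\fro{\X^{ii'}}\le x_iy_{i'}$, where $x_i=\fro{\X_{k,i}}$ and $y_{i'}^2=P_{i'i'}$. These vectors satisfy
\[
\|x\|_2\|y\|_2\le\sqrt{2\min\{r_k,r_l\}}\,\fro\X .
\]

Take $\mathcal N$ as in the definition of $\|\cdot\|_{\rm c}$, and sum it over all modes except $k$ and $l$. The resulting nonnegative matrix has row sums at most $d_k^-$ and column sums at most $d_l^-$. By the Schur test, its operator norm is at most $d^*/\sqrt{d_kd_l}$. Multiplying the three bounds,
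\[
\|\X\|_{\rm c}^2\le\frac{(2\mu)^{m-2}r^*d_kd_l}{r_kr_ld^*}\cdot\frac{d^{*2}}{d_kd_l}\cdot2\min\{r_k,r_l\}\fro\X^2=2^{m-1}\chi d^*\fro\X^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tan}
Suppose $\T_l\in\MM_{2\br,\mu}$ and $\fro{\T_l-\T^*}\le\epsilon_l$. Then $\T^*-\T_l=\X_1+\X_2$, where $\X_1\in\TT_l$, $\fro{\X_1}\le(m+1)\epsilon_l$, $\fro{\X_2}\le2m\delta_l\epsilon_l$, and $\X_2$ has Tucker rank at most $3\br$.
\end{lemma}

\begin{proof}
If $\delta_l>1/2$, take $\X_1=0$. Otherwise $\lambda\ge\lambda(\T_l)/2>0$. Let $Q_k$ and $R_k$ project onto the column and row spaces of $\fM_k(\T_l)$, and put $M_k=\fM_k(\T^*)$. Both $(I-Q_k)M_k$ and $M_k(I-R_k)$ have Frobenius norm at most $\epsilon_l$. Using the pseudo-inverse identity $M_k=M_kM_k^+M_k$, we get
\[
\fro{(I-Q_k)M_k(I-R_k)}\le\epsilon_l^2/\lambda\le2\delta_l\epsilon_l .
\]
Now write
\[
\T^*-\T_l=(\T^*-\T_l)\cdot\llbracket Q_1,\dots,Q_m\rrbracket+\sum_k\T^*\cdot\llbracket Q_1,\dots,Q_{k-1},I-Q_k,I,\dots,I\rrbracket .
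\]
In the $k$-th summand, split $(I-Q_k)M_k$ into $(I-Q_k)M_kR_k$ and $(I-Q_k)M_k(I-R_k)$. The first part lies in $\TT_l$ and is fixed by $Q_j$ for every $j\ne k$. Let $\X_1$ be the sum of these parts and the leading term, and let $\X_2$ be the remainder. The two norm bounds follow.

In each mode, the column spaces of $\X_1$ and $\T^*-\T_l$ lie in the sum of the column spaces of $\T_l$ and $\T^*$. The same is then true of $\X_2$, which gives the rank bound.
\end{proof}

\end{document}
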